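# Multi-point pinned SLE and length-biased chordal SLE in rough domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Field proved that, for $\kappa\le4$ and bounded analytic domains, the Riemann integral of the two-sided radial SLE$_\kappa$ measures is chordal SLE$_\kappa$ biased by its natural length $L$. We prove the $n$-point version, in Field's topology, for every $n$ and every $\kappa\in(0,8)$. SLE conditioned to approach $n$ points converges in the natural parametrization, the resulting pinned measures depend continuously on the points, and their integral is SLE biased by $L^n$. In bounded domains with locally connected boundary, the only hypothesis is that $L$ is finite with positive probability. This rests on a concentration inequality for natural length that involves only area and holds in every simply connected domain.

## 1. Introduction

Throughout, $0<\kappa<8$, $d=1+\kappa/8$ and $\alpha=8/\kappa-1$. Thus $1<d<2$ and $\alpha>2-d$. We write $A$ for area, $\|\cdot\|$ for total mass, and $\mu[F]$ for $\int F\,d\mu$.

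A *configuration* is a simply connected domain $D\ne\mathbb C$ with distinct prime ends $a,b$. Fix a conformal map $f:(\mathbb H,0,\infty)\to(D,a,b)$. Let $\gamma$ be chordal SLE$_\kappa$ in $\mathbb H$, and let $m$ be its $d$-dimensional Minkowski content measure. Then
$$m_D=f_*(|f'|^d\,m)$$
is the Minkowski content measure of the SLE trace inside $D$. The *natural length* is $L=m_D(D)$. We have $\mathbb E\,m_D(V)=\int_VG_D\,dA$, where
$$G_D(f(z))=|f'(z)|^{d-2}G(z),\qquad G(z)=c_\kappa(\operatorname{Im}z)^{d-2}(\sin\arg z)^\alpha .$$

Let $\mathcal K$ be Field's space of curves $\eta:[0,t_\eta]\to\mathbb C$, with metric
$$|t_\eta-t_{\eta'}|+\sup_{0\le s\le1}|\eta(st_\eta)-\eta'(st_{\eta'})|.$$
Finite measures on $\mathcal K$ carry the Prokhorov metric, which metrizes weak convergence. If $D$ is bounded and $\partial D$ is locally connected, then $f\circ\gamma$ is a continuous curve. If also $L<\infty$ a.s., let $\mu$ be its law on $\mathcal K$ when parametrized by natural length.

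### Known results

* Field [F] proved that $\int_D\mu_\zeta\,dA(\zeta)=L\,\mu$, where $\mu_\zeta$ is two-sided radial SLE through $\zeta$ with mass $G_D(\zeta)$. The integral is an improper Riemann integral in the Prokhorov metric. He assumes that $\kappa\le4$ and that $D$ is bounded with analytic boundary.
* Zhan [Z1] proved this one-point identity for all $\kappa<8$, without boundedness or analyticity, and kept track of the marked point. This is the strongest version I know. His integral is that of a measurable kernel, so it does not give continuity in $\zeta$ or convergence of Riemann sums in Field's metric.
* The $n$-point Green's function is the limit of the rescaled *probability* of approaching $n$ points. Its existence is due to Lawler–Werness [LW] and Lawler–Rezaei [LR] for $n=2$, and to Rezaei–Zhan [RZ2] for all $n$.
* Zhan [Z3] proved that $L$ is finite, and equals the Minkowski content of the whole trace, under a size assumption on $\partial D$. This covers piecewise $C^1$ Jordan domains. In [Z4] he proved that $\mathbb E\exp\{c(m(V)/(\operatorname{diam}V)^d)^{2/(2-d)}\}\le C$ for bounded $V\subset\mathbb H$, with optimal exponent.

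### New results

Let $D^n_*$ be the set of $n$-tuples of distinct points of $D$. For $\zeta\in D^n_*$, Section 4 defines a measure $\mu_\zeta$ by running two-sided radial SLE to the points one after another and summing over the $n!$ orders. For $n=1$ this is Field's measure.

**Theorem 1.** *Let $0<\kappa<8$, and let $D$ be bounded with locally connected boundary. If $\int_DG_D\,dA=\infty$, then $L=\infty$ a.s. If $\int_DG_D\,dA<\infty$, the following hold for every $n\ge1$.*

**(a)** *Each $\mu_\zeta$ is a finite measure on $\mathcal K$, and $\zeta\mapsto\mu_\zeta$ is continuous on $D^n_*$. As $r_1,\dots,r_n\to0$ at arbitrary rates,*
$$\Big(\prod_jr_j^{d-2}\Big)\,\mu\big|_{\{\operatorname{dist}(\zeta_j,\eta)\le r_j\text{ for all }j\}}\longrightarrow\mu_\zeta \tag{1}$$
*in the Prokhorov metric, locally uniformly in $\zeta$.*

**(b)** *For every Borel function $F\ge0$,*
$$\int_{D^n_*}\mu_\zeta[F(\cdot,\zeta)]\,dA^n(\zeta)=\int\!\!\int_{[0,t_\eta]^n}F\big(\eta,\eta(t_1),\dots,\eta(t_n)\big)\,dt\,\mu(d\eta).$$
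*The aggregate $\nu_n=\int_{D^n_*}\mu_\zeta\,dA^n(\zeta)$ exists as an improper Riemann integral in the Prokhorov metric, and*
$$\frac{d\nu_n}{d\mu}=L^n .$$

**(c)** *For every $\lambda\in\mathbb C$, we have $\mu+\sum_{n\ge1}\lambda^n\nu_n/n!=e^{\lambda L}\mu$, with absolute convergence in total variation.*

The improper integral is the limit of the proper Riemann integrals over any increasing sequence of compact Jordan measurable sets with union $D^n_*$. In Field's setting, his truncation is covered as well.

By (1), $\|\mu_\zeta\|$ is the $n$-point Green's function, which is positive by [RZ2]. So the conditioned probability laws also converge. The integrability hypothesis is optimal: when it fails, SLE is almost surely not an element of $\mathcal K$.

**Theorem 2.** *There are $C,q<\infty$, depending only on $\kappa$, with the following property. Let $(D,a,b)$ be any configuration, and let $V\subset D$ be Borel with $0<A(V)<\infty$. If $\int_VG_D\,dA=\infty$, then $m_D(V)=\infty$ a.s. Otherwise*
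$$X=\frac{m_D(V)-\mathbb E\,m_D(V)}{A(V)^{d/2}}$$
*satisfies $\mathbb EX^2\le C$, and $\mathbb Ee^{\lambda X}\le Ce^{C|\lambda|^q}$ for all real $\lambda$.*

The next result shows that the hypothesis of Theorem 1 can fail, but only rarely.

**Proposition 3.** *(i) Let $A(D)<\infty$, and identify the prime ends with $\partial\mathbb D$ by a Riemann map $\psi:\mathbb D\to D$. There is a set $\mathcal E\subset\partial\mathbb D$ of Hausdorff dimension zero such that $\int_DG_D\,dA<\infty$ whenever $a,b\notin\mathcal E$. If $\psi$ is Hölder continuous, then $\mathcal E$ can be taken empty.*

*(ii) There is a configuration, with $D$ a bounded Jordan domain, in which $L=\infty$ a.s. for every $\kappa\in(0,8)$.*

The first identity in Theorem 1(b) comes from iterating Zhan's theorem. Such an identity determines $\mu_\zeta$ only for almost every $\zeta$. The main new points are:

* the limit and continuity in (a), at every $\zeta$ and for the whole naturally parametrized curve;
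* the exact class of configurations for which the theorem holds;
* Theorem 2, which makes every $\nu_n$ finite as soon as $\nu_1$ is.

The exponent in Theorem 2 is not claimed to be optimal, and it does not recover the sharp exponent of [Z4] in $\mathbb H$. The gain is that the bound is centred, depends only on area, and holds up to an arbitrary boundary.

We use neither reversibility nor Field's escape estimates. Instead we use the fact that the Loewner flow of $n$ interior points is hypoelliptic. Running it for a short time randomizes the points, which turns averaged statements into pointwise ones. Hypoellipticity has been used before to prove smoothness of SLE partition functions, notably by Dubédat [D].

## 2. Preliminaries

For a continuous function $W$ with $W_0=0$, let $g_t:H_t\to\mathbb H$ solve $\partial_tg_t=2/(g_t-W_t)$ with $g_0=\mathrm{id}$. Put
$$Z_t=g_t-W_t,\qquad \varphi_t=Z_t^{-1},\qquad W^t=W_{t+\cdot}-W_t .$$
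A superscript $t$ marks objects built from $W^t$, and $\oplus$ denotes concatenation of driving functions. Under $\mathbb P$, $W=\sqrt\kappa B$ for a standard Brownian motion $B$ with filtration $(\mathcal F_t)$.

Let $\widehat{\mathbb H}$ be the closure of $\mathbb H$ in the Riemann sphere. If $W|_{[0,t]}$ generates a curve, then $\varphi_t$ extends continuously to $\widehat{\mathbb H}$. If $W^t$ also generates a curve, then so does $W$, and $\gamma(t+s)=\varphi_t(\gamma^t(s))$.

### The natural clock

A set $S$ *has content $M$* in an open set $O$ if $r^{d-2}1\{\operatorname{dist}(\cdot,S)\le r\}\,dA\to M$ vaguely in $O$ as $r\to0$. This notion is local. It is also conformally covariant: for conformal $\phi$, the set $\phi(S)$ has content $\phi_*(|\phi'|^dM)$. To see this, localize to discs on which $\phi'$ is nearly constant.

Call $W$ *regular* if it generates a continuous curve $\gamma:[0,\infty]\to\widehat{\mathbb H}$ with $\gamma(\infty)=\infty$, and there is an atomless measure $\theta$ on $[0,\infty)$, positive on every interval, such that:

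* **(R1)** for $0\le s<u\le\infty$, the set $\gamma[s,u]$ has content $\gamma_*(\theta|_{[s,u]})$ in $\mathbb H$;
* **(R2)** for every $s\ge0$, $\gamma(u)\in H_s$ for $\theta$-a.e. $u>s$.

These conditions determine $\theta$, and $m=\gamma_*\theta$. If $W$ and $W^t$ are both regular, covariance and (R2) give
$$\theta(t+ds)=|\varphi_t'(\gamma^t(s))|^d\,\theta^t(ds). \tag{2}$$

We also need the following deterministic fact.

**(R3)** *If $W$ generates a curve and $W^{t_k}$ is regular for a sequence $t_k\downarrow0$, then $W$ is regular.*

Indeed, define $\theta$ on $(t_k,\infty)$ by (2), and set $\theta\{0\}=0$. These definitions are consistent, by (2) for $W^{t_{k+1}}$ and the chain rule. Condition (R2) is inherited. Condition (R1) follows from locality and covariance, because each compact subset of $\mathbb H$ lies in $H_{t_k}$ for large $k$.

### Results used

**(I1) Natural parametrization** ([LS], [LZ], [LR]; see also [Z1, (4.3)] and [Z2, Section 2]). Almost surely $W$ is regular. For each $z\in\mathbb H$, the process
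$$M_t(z)=1\{z\in H_t\}|Z_t'(z)|^{2-d}G(Z_t(z))$$
is a continuous local martingale. For Borel $h\ge0$,
$$\mathbb E\Big[\int_t^\infty h(\gamma)\,d\theta\ \Big|\ \mathcal F_t\Big]=\int_{\mathbb H}hM_t\,dA. \tag{3}$$
(Condition (R2) follows from (3) and $m(\mathbb R)=0$, first for rational $s$ and then for all $s$.)

**(I2) Two-sided radial SLE and Zhan's theorem** ([L2], [Z1, Sections 3–4]). Let $R_z$ be $G(z)$ times the law of the driving function $\omega$ of SLE$_\kappa(\kappa-8)$ with force point $z\in\mathbb H$. Its lifetime $T$ is finite. Both $\omega$ and its curve extend continuously to $T$, and the curve ends at $z$. By Girsanov's theorem and the Markov property, for $F,F'\ge0$,
$$R_z[F(\omega|_{[0,t]})F'(\omega^t);T>t]=\mathbb E\big[F(W|_{[0,t]})\,|Z_t'(z)|^{2-d}R_{Z_t(z)}[F'];\,z\in H_t\big]. \tag{4}$$
Zhan's decomposition theorem states that, for $F\ge0$,
$$\mathbb E\int F(W|_{[0,t]},W^t,\gamma(t))\,\theta(dt)=\int_{\mathbb H}\iint F(\omega,W',z)\,R_z(d\omega)\,\mathbb P(dW')\,dA(z). \tag{5}$$
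This is equivalent to his formulation for curve–point pairs. On both sides the cutting time is the first visit to the marked point; on the left this follows from (R2).

**(I3) Multi-point upper bound** [RZ1, Theorem 1.1]. For $z\in\mathbb H^n_*$ and $r\in(0,\infty)^n$, put
$$P_{z,r}=\Big(\prod_jr_j^{d-2}\Big)\,\mathbb P\big|_{\{\operatorname{dist}(z_j,\gamma)\le r_j\text{ for all }j\}}.$$
Let $z_0=0$. If $r_j\le\operatorname{Im}z_j$ for all $j$, then
$$\|P_{z,r}\|\le C_n\prod_{j=1}^n\max_{0\le i<j}\Lambda(z_j,z_i),\qquad \Lambda(w,v)=|w-v|^{d-2}\Big(1\wedge\frac{\operatorname{Im}w}{|w-v|}\Big)^{\alpha+d-2}.$$
Note that $G(w)=c_\kappa\Lambda(w,0)$.

**(I4) Hörmander's theorem** ([H], [IK]). Let $X_0,X_1$ be smooth vector fields on an open set $O\subset\mathbb R^N$. Suppose the brackets $(\operatorname{ad}X_1)^kX_0$, $k\ge1$, span $\mathbb R^N$ at every point. Then the diffusion with generator $\frac\kappa2X_1^2+X_0$, killed on leaving $O$, has a transition density $p_t(x,y)$ that is smooth on $(0,\infty)\times O\times O$.

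## 3. Concentration of natural length

Let $D_t=f(H_t)$. For $\zeta\in D_t$, write
$$Z=Z_t(f^{-1}(\zeta)),\qquad \vartheta=\arg Z,\qquad S=\sin\vartheta,\qquad \Upsilon=\frac{\operatorname{Im}Z}{|\partial_\zeta Z|}.$$
In this section $M=M_t(\zeta)=c_\kappa\Upsilon^{d-2}S^\alpha$, with $M=0$ off $D_t$. This is the local martingale of (I1), transported to $D$. From $dZ=2Z^{-1}dt-\sqrt\kappa\,dB$ and Itô's formula,
$$d\log\Upsilon=-\frac{4S^2}{|Z|^2}dt,\qquad d\vartheta=(\kappa-4)\frac{S\cos\vartheta}{|Z|^2}dt+\sqrt\kappa\frac S{|Z|}dB,\qquad dM=\alpha\sqrt\kappa\,\frac{M\cos\vartheta}{|Z|}dB. \tag{6}$$

Set $\beta=\alpha/2$. By (6), the drift of $S^\beta$ is
$$-\frac{\kappa\beta}2\big[(\alpha-\beta)\cos^2\vartheta+S^2\big]\frac{S^\beta}{|Z|^2}\le-c\,\frac{S^\beta}{|Z|^2}. \tag{7}$$
The next lemma bounds the squared volatility of $\int M\,dA$ by the integral of this drift.

Call a pair $(e,s)$ *admissible* if $1<e<2$ and $2s-\beta e>2-e$. The pair $(d,\alpha)$ is admissible, since $2\alpha-\beta d>\alpha>2-d$.

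**Lemma 4.** *Let $(e,s)$ be admissible, and let $E\subset D_t$ be Borel with $A(E)\le1$. Then*
$$\Big(\int_E\frac{\Upsilon^{e-2}S^s}{|Z|}\,dA\Big)^2\le C\int_E\frac{S^\beta}{|Z|^2}\,dA,$$
*where $C$ depends only on $\kappa,e,s$.*

*Proof.* For $j\in\mathbb Z$ let $E_j=E\cap\{2^j\le|Z|<2^{j+1}\}$. Put $u=(2s-\beta e)/(2-e)$, so $u>1$. The map $\zeta\mapsto Z$ carries $\Upsilon^{-2}dA$ to the hyperbolic area measure of $\mathbb H$. Hence
$$\int_{E_j}\Upsilon^{-2}S^u\,dA\le(\log2)\int_0^\pi(\sin\vartheta)^{u-2}d\vartheta<\infty .$$
Since $\Upsilon^{e-2}S^s=(S^\beta)^{e/2}(\Upsilon^{-2}S^u)^{1-e/2}$, Hölder's inequality gives
$$\int_{E_j}\Upsilon^{e-2}S^s\,dA\le C\Big(\int_{E_j}S^\beta dA\Big)^{e/2}. \tag{8}$$
So far we have not used $A(E)\le1$.

Let $I=\int_ES^\beta|Z|^{-2}dA$. We may assume $0<I<\infty$. Then $\int_{E_j}S^\beta dA\le\min(1,4^{j+1}I)$, so
$$\int_E\frac{\Upsilon^{e-2}S^s}{|Z|}\,dA\le C\sum_j2^{-j}\min(1,4^{j+1}I)^{e/2}\le C\sqrt I .$$
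For the last step, split the sum at $2^j=I^{-1/2}$. Both parts are convergent geometric series, because $e>1$. ∎

### Proof of Theorem 2

First let $V$ be relatively compact in $D$, with $A(V)\le1$. We prove the two bounds for $X=m_D(V)-\mathbb E\,m_D(V)$. All constants depend only on $\kappa$.

**Step 1: an exponential moment.** Let
$$I_t=\int_{V\cap D_t}S^\beta|Z|^{-2}dA,\qquad \xi=\int_0^\infty I_t\,dt.$$
Since $0\le S^\beta\le1$, inequality (7), localization and Tonelli's theorem give $\mathbb E[\int_t^\infty I_s\,ds\mid\mathcal F_t]\le C$ for all $t$. Write $\xi^k=k!\int_{t_1<\dots<t_k}\prod_i I_{t_i}\,dt$ and condition successively, as in Khas'minskii's lemma. This gives $\mathbb E\xi^k\le k!\,C^k$. Therefore
$$\mathbb Ee^{c_0\xi}\le2\quad\text{for some }c_0>0. \tag{9}$$

**Step 2: a stochastic integral for $X$.** Put
$$v_t=\alpha\sqrt\kappa\int_{V\cap D_t}\frac{M\cos\vartheta}{|Z|}dA,\qquad \bar v_t=\alpha\sqrt\kappa\int_{V\cap D_t}\frac M{|Z|}dA .$$
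Lemma 4 gives $\bar v_t^2\le CI_t$, so $\mathbb E\int_0^\infty\bar v_t^2\,dt\le C$. We claim that
$$X=\int_0^\infty v_t\,dB_t. \tag{10}$$
This implies $\mathbb EX^2\le C$.

To prove (10) we stop the Green martingale separately at each point, a device also used in [Z4]. Let $\Psi_t=\int_VM_t\,dA$ and $N_t=\Psi_0+\int_0^tv\,dB$. For $k>\sup_VG_D$, let $\tau_k(\zeta)=\inf\{t:M_t(\zeta)\ge k\}$. The martingales $M_{t\wedge\tau_k}(\zeta)$ are bounded by $k$, so the stochastic Fubini theorem applies:
$$\int_VM_t1\{t<\tau_k\}\,dA+k\,A\{\zeta\in V:\tau_k\le t\}=\Psi_0+\int_0^tv^k\,dB .$$
Here $v^k_s$ is defined like $v_s$, with the extra factor $1\{s<\tau_k(\zeta)\}$.

By dominated convergence, with bound $\bar v$, the right side tends to $N_t$ in $L^2$. The first term on the left increases to $\Psi_t$. The second is nondecreasing in $t$. Hence $N_s-\Psi_s\le N_t-\Psi_t$ a.s. whenever $s<t$.

By (3), $\Psi_t=N'_t-\ell_t$. Here $N'_t=\mathbb E[m_D(V)\mid\mathcal F_t]$ is a continuous martingale, and $\ell_t$, the natural time spent in $V$ up to time $t$, is continuous and nondecreasing. Thus $N-N'+\ell$ is nondecreasing. So $N-N'$ is a continuous martingale of finite variation starting at $0$, and it vanishes. This proves (10).

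**Step 3: all exponential moments.** Fix $\delta>0$ so small that $(d\pm\delta,\alpha)$ and $(d,\alpha-\delta)$ are admissible. For $0<\varepsilon\le1/2$, let
$$V_t^\varepsilon=\{\zeta\in V\cap D_t:\ \varepsilon\le\Upsilon\le1/\varepsilon,\ S\ge\varepsilon\}.$$
On the rest of $V\cap D_t$ we have $1\le\varepsilon^\delta(\Upsilon^{-\delta}+\Upsilon^\delta+S^{-\delta})$. Four applications of Lemma 4 give
$$\bar v_t^2\le C\int_{V_t^\varepsilon}S^\beta|Z|^{-2}dA+C\varepsilon^{2\delta}I_t .$$
On $V_t^\varepsilon$ we have $S^\beta\le\varepsilon^{-2}S^2$. By the first formula in (6), for each $\zeta$,
$$\int_0^\infty1\{\zeta\in V_t^\varepsilon\}S^2|Z|^{-2}dt\le\tfrac12\log(1/\varepsilon).$$
Therefore $\langle N\rangle_\infty\le C\varepsilon^{-3}+C\varepsilon^{2\delta}\xi$.

By Cauchy–Schwarz and the exponential supermartingale,
$$\mathbb Ee^{\lambda X}\le\big(\mathbb Ee^{2\lambda^2\langle N\rangle_\infty}\big)^{1/2}.$$
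Take $\varepsilon=c(1+|\lambda|)^{-1/\delta}$ with $c$ small, and use (9). We obtain $\mathbb Ee^{\lambda X}\le Ce^{C|\lambda|^q}$ with $q=2+3/\delta$.

**Step 4: general $V$.** By scaling, assume $A(V)=1$. Take relatively compact sets $V_l\uparrow V$. If $\int_VG_D\,dA=\infty$, the means of $m_D(V_l)$ tend to infinity while the variances stay bounded. Chebyshev's inequality then gives $m_D(V)=\infty$ a.s. Otherwise the centred variables converge a.s., and Fatou's lemma gives both bounds. ∎

### Proof of Proposition 3

(i) Let $\mathcal E$ be the Borel set of $x\in\partial\mathbb D$ for which
$$\Sigma(x):=\sum_{k\ge0}A\big(\psi(\mathbb D\cap B(x,2^{-k}))\big)^{d/2}=\infty .$$
It is empty if $\psi$ is Hölder continuous. By (8) at $t=0$,
$$\int_DG_D\,dA\le C\sum_{j\in\mathbb Z}A\big(f(\mathbb H\cap\{2^j\le|z|<2^{j+1}\})\big)^{d/2}.$$
The Möbius map $\psi^{-1}\circ f$ sends the $j$-th half-annulus into a disc of radius $O(2^{-|j|})$ about $a$ or $b$. So the sum is finite when $a,b\notin\mathcal E$.

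Suppose $\mathcal E$ had positive dimension. Frostman's lemma would give a probability measure $\varrho$ on $\mathcal E$ with $\varrho(B(u,r))\le Cr^s$ for some $s>0$. By Fubini's theorem,
$$\int A\big(\psi(\mathbb D\cap B(x,r))\big)\,\varrho(dx)=\int_{\mathbb D}|\psi'(u)|^2\varrho(B(u,r))\,dA(u)\le Cr^sA(D).$$
Jensen's inequality would then give $\int\Sigma\,d\varrho<\infty$, a contradiction.

(ii) Let $h(\phi)=1/\log\phi$ and
$$D=\{\rho e^{i\phi}:\ \phi>10,\ h(\phi+\pi)<\rho<h(\phi)\}.$$
The boundary is a Jordan curve, consisting of a radial segment and two spirals ending at $0$. Let $a$ be the midpoint of the segment, and let $b=0$.

At large angle $\phi$, the domain is a nearly straight channel of width $w(\phi)\asymp1/(\phi\log^2\phi)$. Its two sides lie on different arcs of $\partial D\setminus\{a,b\}$. From the middle third of the channel, both sides have harmonic measure bounded below. So $S\ge c$ and $G_D\ge c\,w^{d-2}$ there. Since $d-1<1$,
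$$\int_DG_D\,dA\ge c\int^\infty w(\phi)^{d-1}h(\phi)\,d\phi=\infty .$$
Now apply Theorem 2. ∎

## 4. The pinned measures

Maps act on tuples coordinatewise, and $z\subset H_t$ means that every coordinate of $z$ lies in $H_t$. Put
$$J_t(z)=1\{z\subset H_t\}\prod_j|Z_t'(z_j)|^{2-d}.$$
We define measures on driving functions recursively. Let $\widehat Q_\emptyset=\mathbb P$. For $z=(z_1,z')\in\mathbb H^n_*$, let
$$\widehat Q_z[F]=\int R_{z_1}(d\omega)\,J_T(z')\,\widehat Q_{Z_T(z')}[F(\omega\oplus\cdot)]. \tag{11}$$
For total masses, this is the recursion used in [LW] and [RZ2].

Let $Q_z$ be the sum of the measures $\widehat Q$ over the $n!$ orderings of $z$. It is carried by driving functions of continuous curves that visit every $z_j$ and tend to $\infty$. Finiteness of $Q_z$ is proved in Proposition 8. The next lemma has nonnegative integrands and does not need it.

**Lemma 5.** *For $F\ge0$,*
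$$\int_{\mathbb H^n_*}Q_z[F(\cdot,z)]\,dA^n(z)=\mathbb E\int_{\mathbb H^n} F(W,z)\,m^{\otimes n}(dz). \tag{12}$$
*For every $z\in\mathbb H^n_*$, every $E\in\mathcal F_t$ and every event $E'$,*
$$Q_z(E,\ z\subset H_t,\ W^t\in E')=\mathbb E\big[1_EJ_t(z)\,Q_{Z_t(z)}(E')\big]. \tag{13}$$

*Proof.* We show by induction on $n$ that
$$\mathbb E\int_{t_1<\dots<t_n}F(W,\gamma(t_1),\dots,\gamma(t_n))\,\theta^{\otimes n}(dt)=\int\widehat Q_z[F(\cdot,z)]\,dA^n(z).$$
The case $n=1$ is (5).

Let $n>1$. By (5), $W^{t_1}$ is regular for $\mathbb P\otimes\theta$-a.e. $(W,t_1)$. So we may use (2) to express the integral over $t_2,\dots,t_n$ in terms of $W|_{[0,t_1]}$ and $W^{t_1}$. Apply (5), and then the induction hypothesis to $W'$. The left side becomes
$$\int dA(z_1)\int R_{z_1}(d\omega)\int\widehat Q_w\big[F(\omega\oplus\cdot,z_1,\varphi_T(w))\big]\prod_j|\varphi_T'(w_j)|^d\,dA^{n-1}(w).$$
The substitution $w=Z_T(z')$ turns $\prod_j|\varphi_T'(w_j)|^d\,dA^{n-1}(w)$ into $J_T(z')\,dA^{n-1}(z')$. By (11), this completes the induction. Since $\theta$ is atomless, summing over orderings gives (12).

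In (11), the event $\{z\subset H_t\}$ coincides a.e. with $\{T>t\}$. On this event,
$$Z_T=Z^t_{T-t}\circ Z_t,\qquad J_T(z')=J_t(z')\,J^t_{T-t}(Z_t(z')).$$
Insert these into (11) and apply (4). This gives (13) for $\widehat Q_z$, and summing over orderings gives it for $Q_z$. ∎

For $\zeta=f(z)\in D^n_*$, **define $\mu_\zeta$** to be the image of
$$\prod_j|f'(z_j)|^{d-2}\cdot Q_z$$
under the map sending $W$ to the curve $f\circ\gamma$ parametrized by natural length. Under the integrability hypothesis of Theorem 1, we show below that this map is defined $Q_z$-a.e., for every $z$.

## 5. From averaged to pointwise convergence

**Lemma 6.** *Let $K\subset\mathbb H^n_*$ be compact. There are $C<\infty$ and a compact set $K'\subset\mathbb H$ such that, for $z\in K$ and all sufficiently small $r$:*

1. $\|P_{z,r}\|\le C$;
2. $P_{z,r}[\int h\,dm]\le C\int hG\,dA$ *for every continuous $h\ge0$ on $\mathbb H$ that vanishes on $K'$.*

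*Moreover, for every event $E'$, the functions $z\mapsto P_{z,r}(E')$ converge to $z\mapsto Q_z(E')$ in the weak-star topology of $L^\infty(K)$ as $r\to0$.*

*Proof.* Part 1 is immediate from (I3).

Write $m_\rho=\rho^{d-2}1\{\operatorname{dist}(\cdot,\gamma)\le\rho\}\,dA$, so that $m_\rho\to m$ vaguely a.s. Let $K'\subset\mathbb H$ be a compact neighbourhood of the set of all coordinates of points of $K$. For $w\notin K'$ we have $|w-z_j|\ge c|w|$, and hence $\Lambda(w,z_j)\le CG(w)$. For compactly supported $h$, Fatou's lemma and (I3) with $n+1$ points give
$$P_{z,r}\Big[\int h\,dm\Big]\le\liminf_{\rho\to0}\int h(w)\,\|P_{(z,w),(r,\rho)}\|\,dA(w)\le C\int hG\,dA .$$
Monotone convergence gives part 2 in general.

The kernel $\Lambda(w,v)$ is at most $|w-v|^{d-2}$, which is locally integrable in $w$ uniformly in $v$. So (I3) shows that the $m_\rho$-mass of a compact subset of $\mathbb H$ has moments of every order, each bounded as $\rho\to0$. For $g\in C_c(\mathbb H^n_*)$, uniform integrability and (12) now give
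$$\int g(z)P_{z,r}(E')\,dA^n=\mathbb E\Big[1_{E'}\int g\,d(m_{r_1}\otimes\dots\otimes m_{r_n})\Big]\longrightarrow\int g(z)Q_z(E')\,dA^n .$$
Part 1, applied to a compact neighbourhood of $K$, shows that the limit function is essentially bounded on $K$. It also extends the convergence to all $g\in L^1(K)$. ∎

Now fix $z\in\mathbb H^n_*$. For small $\delta>0$, let
$$\sigma=\inf\{t:|\gamma(t)|\ge\delta\},\qquad \Omega_t=\{\sigma>t\}.$$
For $t\le\sigma$, the standard hull estimates $|g_t(w)-w|\le3\delta$ and $|W_t|\le2\delta$ hold (see [L1] or [RZ2, Section 2.2]). Thus $|Z_t(w)-w|\le5\delta$ on $H_t$.

By Cauchy's estimates, for every sufficiently small $\delta$ there are a compact neighbourhood $K$ of $z$ and a compact set $K_1\subset\mathbb H^n_*$ such that, whenever $t\le\sigma$:

* $y\subset H_t$ and $Z_t(y)\in K_1$ for all $y\in K$;
* $1/2\le|Z_t'|\le2$ and $|Z_t''|\le1$ on fixed discs about the points $z_j$.

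**Lemma 7 (smoothing).** *Let $t>0$, and let $E\in\mathcal F_t$ with $E\subset\Omega_t$. For $y\in K$, the measure $\mathbb P(E,\ Z_t(y)\in\cdot)$ has a density $p_y^E$. The map $y\mapsto p^E_y$ is continuous from $K$ to $L^1(K_1)$.*

*Proof.* The process $Z_t(y)$, killed when a coordinate is swallowed, is the diffusion on $\mathbb H^n_*$ with generator $\frac\kappa2X_1^2+X_0$. Identifying tangent vectors with elements of $\mathbb C^n$, we have $X_1=(1,\dots,1)$ and $X_0=(2/w_j)_j$ at the point $w$. Hence
$$(\operatorname{ad}X_1)^kX_0=2(-1)^kk!\,(w_j^{-k-1})_j .$$
Suppose a real linear functional $u\mapsto\operatorname{Re}\sum_jc_ju_j$ annihilates these vectors. Then
$$\sum_j\big(c_jw_j^{-k-1}+\bar c_j\bar w_j^{-k-1}\big)=0,\qquad k=1,\dots,2n .$$
The $2n$ numbers $w_j,\bar w_j$ are distinct and nonzero. By the Vandermonde determinant, every $c_j$ vanishes. So (I4) gives a smooth transition density $p_t$.

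For $s<t$, put $F_s=\mathbb P(E\mid\mathcal F_s)$, which vanishes off $\Omega_s$. On $K_1$, the measure $\mathbb E[F_s;\ y\subset H_t,\ Z_t(y)\in\cdot]$ has density
$$w\mapsto\mathbb E\big[F_s\,p_{t-s}(Z_s(y),w)\big].$$
This is jointly continuous on $K\times K_1$, because $Z_s(y)\in K_1$ on $\Omega_s$.

This measure differs from $\mathbb P(E,\ Z_t(y)\in\cdot)$ by at most $\mathbb E|F_s-1_E|$ in total variation. That bound does not depend on $y$, and it tends to $0$ as $s\uparrow t$. Both conclusions pass to this uniform limit. ∎

**Proposition 8.** *The measure $Q_z$ is finite and is carried by regular driving functions. Let $z^k\to z$ and $r^k\to0$, and put $P_k=P_{z^k,r^k}$. For $t>0$, every $E\in\mathcal F_t$ with $E\subset\Omega_t$, and every event $E'$,*
$$P_k(E,\ W^t\in E')\longrightarrow Q_z(E,\ W^t\in E'). \tag{14}$$
*Furthermore,*
$$\lim_{t\downarrow0}\ \limsup_k\ \big(P_k(\Omega_t^c)+Q_z(\Omega_t^c)\big)=0. \tag{15}$$

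*Proof.* Fix $\varepsilon>0$. Partition $E$ into finitely many events in $\mathcal F_t$, on each of which
$$c_j\le|Z_t'(z_j)|\le(1+\varepsilon)c_j,\qquad 1\le j\le n,$$
for some constants $c_j$. Let $E_0$ be one of these events.

On $E_0$, for large $k$, the curve $\gamma$ meets $\overline B(z_j^k,r_j^k)$ exactly when $\gamma^t$ meets the image of this disc under $Z_t$. For large $k$, uniformly on $E_0$, that image lies between two discs centred at $Z_t(z_j^k)$. Their radii are $(1+\varepsilon)^{-1}c_jr_j^k$ and $\rho_j^k:=(1+\varepsilon)^2c_jr_j^k$. Since $W^t$ is independent of $\mathcal F_t$,
$$P_k(E_0,\ W^t\in E')\le\prod_j\big((1+\varepsilon)^2c_j\big)^{2-d}\int_{K_1}p^{E_0}_{z^k}(w)\,P_{w,\rho^k}(E')\,dA^n(w).$$

The first factor of the integrand converges in $L^1$, by Lemma 7. The second is uniformly bounded and converges weak-star, by Lemma 6. So the integral tends to $\mathbb E[1_{E_0}Q_{Z_t(z)}(E')]$, which is finite. By (13),
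$$\limsup_kP_k(E_0,\ W^t\in E')\le(1+\varepsilon)^{2n}Q_z(E_0,\ W^t\in E').$$
The smaller discs give the corresponding bound for the lower limit, with factor $(1+\varepsilon)^{-2n}$. Summing over the partition and letting $\varepsilon\to0$ proves (14).

In particular, $Q_z(\Omega_t)\le\limsup_k\|P_k\|\le C$, with $C$ independent of $t$. The curve is $Q_z$-a.e. continuous and starts at $0$, so $\Omega_t$ increases to a set of full measure as $t\downarrow0$. Hence $Q_z$ is finite and $Q_z(\Omega_t^c)\to0$.

The strong Markov property at $\sigma$ and Lemma 6 give, for large $k$,
$$P_k(\Omega_t^c)\le2^n\,\mathbb P(\sigma\le t)\sup_{w\in K_1}\|P_{w,2r^k}\|\le C\,\mathbb P(\sigma\le t).$$
This proves (15).

Finally, (12) shows that $Q_w$ is carried by regular functions for Lebesgue-a.e. $w$. By (13) and the absolute continuity in Lemma 7, $W^t$ is regular $Q_z$-a.e. on $\Omega_t$. Take $t=1,\frac12,\frac13,\dots$ and apply (R3). ∎

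## 6. Proof of Theorem 1

If $\int_DG_D\,dA=\infty$, then $L=\infty$ a.s. by Theorem 2. Assume from now on that
$$\int_DG_D\,dA=\int_{\mathbb H}|f'|^dG\,dA<\infty .$$
The map $f$ extends continuously to $\widehat{\mathbb H}$.

### Part (a)

Let $P_k$ be as in Proposition 8. For regular $W$ and continuous $\chi:\mathbb H\to[0,1]$, set
$$\Gamma=f\circ\gamma,\qquad \Theta^\chi(s)=\int_0^s\chi(\gamma)\,|f'(\gamma)|^d\,d\theta .$$
Write $\Theta$ when $\chi\equiv1$. If $\chi$ has compact support, then $(\Gamma,\Theta^\chi)$ belongs to $\mathcal Y=C([0,\infty],\overline D\times\mathbb R)$. We give $\mathcal Y$ the uniform metric.

**Step 1: for compactly supported $\chi$, the law of $(\Gamma,\Theta^\chi)$ under $P_k$ converges weakly to its law under $Q_z$.**

Choose $\delta$ in Section 5 so small that $\overline B(0,\delta)$ misses the support of $\chi$. On $\Omega_t$, consider
$$U=(\gamma|_{[0,t]},\ \varphi_t),\qquad U'=(\gamma^t,\ \Xi).$$
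Here $\Xi$ is the image of $\theta^t$ under $s\mapsto(s,\gamma^t(s))$, a Radon measure on $[0,\infty]\times\mathbb H$. For the curves and for $\varphi_t:\widehat{\mathbb H}\to\widehat{\mathbb H}$ we use uniform convergence in the spherical metric. For $\Xi$ we use the vague topology. All these spaces are separable and metrizable.

The variable $U$ is $\mathcal F_t$-measurable, and $U'$ is a function of $W^t$. By (14), the laws of $(U,U')$ under $P_k|_{\Omega_t}$ converge on every measurable rectangle, and hence on finite unions of rectangles. Every open set is a countable union of rectangles, and the total masses converge. By the portmanteau theorem, these laws converge weakly to the law under $Q_z|_{\Omega_t}$.

We claim that $(\Gamma,\Theta^\chi)$ is a continuous function of $(U,U')$, on the set of values that $(U,U')$ takes. For $\Gamma$, this follows from $\Gamma(t+s)=f(\varphi_t(\gamma^t(s)))$. The clock $\Theta^\chi$ vanishes on $[0,t]$, and (2) gives
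$$\Theta^\chi(t+s)=\int_{[0,s]\times\mathbb H}\chi(\varphi_t(w))\,|(f\circ\varphi_t)'(w)|^d\,\Xi(du,dw).$$

Consider a convergent sequence of values of $(U,U')$. The limiting map $\varphi_t$ sends $\mathbb R\cup\{\infty\}$ into $\mathbb R\cup\{\infty\}\cup\overline B(0,\delta)$, a compact set disjoint from the support of $\chi$. So the integrands above are eventually supported in one compact subset of $\mathbb H$, and they converge uniformly. The measures $d\Theta^\chi$ on $[0,\infty]$ therefore converge weakly. Their limit is atomless, so their distribution functions converge uniformly. This proves the claim.

The continuous mapping theorem gives the desired convergence on $\Omega_t$. Let $t\downarrow0$ and use (15) to finish Step 1.

**Step 2: removing the cutoff.** Take compactly supported $\chi_l\uparrow1$, each equal to $1$ on the set $K'$ of Lemma 6. For large $k$ and all $l$,
$$P_k\big[\Theta(\infty)-\Theta^{\chi_l}(\infty)\big]\le C\int(1-\chi_l)|f'|^dG\,dA=:\varepsilon_l ,$$
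and $\varepsilon_l\to0$.

The same bound holds for $Q_z$. To see this, apply Step 1 to $\chi_{l'}-\chi_l$, use Fatou's lemma for weak convergence, and let $l'\to\infty$. In particular, $\Theta(\infty)<\infty$ holds $Q_z$-a.e.

Since $\sup_s|\Theta(s)-\Theta^{\chi_l}(s)|=\Theta(\infty)-\Theta^{\chi_l}(\infty)$, testing against bounded Lipschitz functions shows that the laws of $(\Gamma,\Theta)$ converge weakly in $\mathcal Y$.

**Step 3: the time change.** For regular $W$ with $\Theta(\infty)<\infty$, the clock $\Theta$ is continuous and strictly increasing. The naturally parametrized curve is $\Gamma\circ\Theta^{-1}\in\mathcal K$. So $\mu_\zeta$ is well defined and finite.

The map $(\Gamma,\Theta)\mapsto\Gamma\circ\Theta^{-1}$ is continuous on the set of such pairs. Indeed, if the homeomorphisms $\Theta/\Theta(\infty):[0,\infty]\to[0,1]$ converge uniformly to a homeomorphism, then their inverses converge uniformly. Hence the images of $P_k$ on $\mathcal K$ converge weakly to the image of $Q_z$.

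**Step 4: discs in $D$.** Let $\mu_{\zeta,r}$ denote the left side of (1). Let $\zeta^k=f(z^k)\to\zeta=f(z)$ and $r^k\to0$.

Fix $\varepsilon>0$. For large $k$, the set $f^{-1}(\overline B(\zeta_j^k,r_j^k))$ lies between the discs about $z_j^k$ of radii $(1\pm\varepsilon)r_j^k/|f'(z_j)|$. Apply Step 3 to both families of discs, with a nonnegative bounded continuous test function, and let $\varepsilon\to0$. This gives
$$\mu_{\zeta^k,r^k}\longrightarrow\mu_\zeta . \tag{16}$$

Taking $\zeta^k=\zeta$ proves (1). Given any sequence $\zeta^k\to\zeta$, use (1) to choose $r^k\to0$ such that $\mu_{\zeta^k,r^k}$ is within $1/k$ of $\mu_{\zeta^k}$. Then (16) gives $\mu_{\zeta^k}\to\mu_\zeta$, which is continuity. Continuity and (16) together give local uniformity in (1).

### Part (b)

The first identity is (12) after the substitution $\zeta=f(z)$, because $m_D$ is the occupation measure of the naturally parametrized curve.

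Let $E\subset D^n_*$ be a Jordan measurable set on which $\|\mu_\zeta\|$ is bounded. By (a), every compact Jordan measurable subset qualifies. So do Field's truncated domains when $n=1$ and $\partial D$ is analytic, since $G_D$ is then bounded away from the two endpoints.

For bounded continuous $\Phi$ on $\mathcal K$, the function $\zeta\mapsto\mu_\zeta[\Phi]$ is bounded and continuous on $E$. It is therefore Riemann integrable, and by the first identity its integral is $\mu[\Phi\cdot m_D^{\otimes n}(E)]$. So the measure-valued Riemann sums over $E$ converge weakly, and hence in the Prokhorov metric, to $m_D^{\otimes n}(E)\,\mu$.

By (12), $m_D^{\otimes n}$ is a.s. carried by $D^n_*$. Thus $m_D^{\otimes n}(E)\uparrow L^n$ as $E\uparrow D^n_*$. Theorem 2 with $V=D$ gives $\mathbb EL^n<\infty$. The proper Riemann integrals therefore converge in total variation to $L^n\mu$.

### Part (c)

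By (b) and Theorem 2,
$$1+\sum_{n\ge1}\frac{|\lambda|^n}{n!}\|\nu_n\|=\mathbb Ee^{|\lambda|L}<\infty .$$
So the series converges absolutely in total variation. By dominated convergence its sum is $e^{\lambda L}\mu$. ∎
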